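# Recurrent extensions of self-similar Markov processes and Cramér's condition: a proof by re-rooting

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Rivero and Fitzsimmons which characterizes, by Cramér's condition, the positive self-similar Markov processes that can be restarted continuously from 0. The proof includes uniqueness and the formula for the entrance law. The excursion measure is written down explicitly, and its Markov property is checked by moving the origin of a two-sided Lévy process.

*Keywords:* Cramér's condition; excursion theory; exponential functionals; Lamperti's transformation; re-rooting; self-similar Markov processes

## 1. Introduction and main result

Write $\mathbb D^+$ for the space of càdlàg paths from $[0,\infty[$ to $[0,\infty[$, $X$ for the coordinate process, $(\mathcal G_t,t\ge0)$ for its natural filtration, and $T_0=\inf\{t>0:X_t=0\}$. Fix $\alpha>0$ and define the dilations
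$$H_a\omega(t)=a\,\omega(a^{-1/\alpha}t),\qquad a>0 .$$
Throughout, $(X,\mathbb P)$ is an $\alpha$-self-similar Markov process: the family $\mathbb P=(\mathbb P_x,x\ge0)$ is strong Markov and $H_a$ maps $\mathbb P_x$ to $\mathbb P_{ax}$. We suppose that $T_0$ is a.s. finite and that $0$ is absorbing.

By Lamperti's theorem [11], there is a Lévy process $(\xi,\mathbf P)$, with lifetime $\zeta\le\infty$, such that $(X,\mathbb P_1)$ can be realized as the path which is at $e^{\xi_s}$ at time $\int_0^se^{\xi_u/\alpha}\,du$, for $s<\zeta$, and is absorbed at time
$$I:=\int_0^\zeta e^{\xi_s/\alpha}\,ds<\infty .$$
Either $\zeta$ is finite or $\xi$ drifts to $-\infty$. We put
$$\varphi(\lambda):=\mathbf E(e^{\lambda\xi_1},1<\zeta),\qquad\lambda>0 .$$

A *recurrent extension* of $(X,\mathbb P)$ is an $\alpha$-self-similar Markov process which agrees with $(X,\mathbb P)$ up to $T_0$, and for which $0$ is regular, recurrent and not absorbing. An *excursion measure* is an infinite, $\sigma$-finite measure $\mathbf n$ on $\mathbb D^+$ such that:

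(a) $\mathbf n$-a.e., $T_0>0$ and $X_t=0$ for all $t\ge T_0$;

(b) for $t>0$, $\Lambda\in\mathcal G_t$ and $F$ bounded and measurable,
$$\mathbf n\big(F(X_{t+\cdot}),\Lambda\cap\{t<T_0\}\big)=\mathbf n\big(\mathbb E_{X_t}(F),\Lambda\cap\{t<T_0\}\big);$$

(c) $\mathbf n(1-e^{-T_0})<\infty$.

It is *normalized* if $\mathbf n(1-e^{-T_0})=1$, and *self-similar with index* $\gamma\in\,]0,1[$ if $H_a\mathbf n=a^{\gamma/\alpha}\mathbf n$ for all $a>0$. As in the earlier proofs, we start from the following standard consequence of Itô's excursion theory; see [5], [20] and Section 2 of [16].

**(E)** *The map which sends a recurrent extension to its normalized Itô measure at $0$ is a bijection onto the set of normalized self-similar excursion measures.*

This says nothing about whether such measures exist. The form of the scaling relation in (E) is easily explained. The measure $H_a\mathbf n$ is an Itô measure of the rescaled process, so it equals $k(a)\mathbf n$. The function $k$ is multiplicative and monotone, hence a power $a^{\gamma/\alpha}$. Then $\mathbf n(t<T_0)$ is proportional to $t^{-\gamma}$, so infinite mass and (c) force $0<\gamma<1$.

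We say that $\mathbf n$, or the corresponding extension, *leaves $0$ continuously* if $\mathbf n(X_{0+}>0)=0$, and *by a jump* if $\mathbf n(X_{0+}=0)=0$. When Cramér's condition $\varphi(\theta)=1$ holds, $\mathbf P^\natural$ denotes the transform of $\mathbf P$ by the martingale $e^{\theta\xi_s}1_{\{s<\zeta\}}$, and under $\mathbf P^\natural$ we set $J:=\int_0^\infty e^{-\xi_s/\alpha}\,ds$. The aim of this note is an elementary proof of the following result, which is Theorem 2 of Rivero [17].

**Theorem 1.** *The following are equivalent:*

(i) *$\varphi(\theta)=1$ for some $0<\theta<1/\alpha$;*

(ii) *$(X,\mathbb P)$ has a recurrent extension that leaves $0$ continuously.*

*When they hold, the extension in* (ii) *is unique, and its normalized excursion measure $\mathbf n$ satisfies, for $t>0$ and $f$ positive and measurable,*
$$\mathbf n(f(X_t),t<T_0)=\frac{\mathbf E^\natural\big(f(t^\alpha/J^\alpha)\,J^{\alpha\theta-1}\big)}{t^{\alpha\theta}\,\Gamma(1-\alpha\theta)\,\mathbf E^\natural(J^{\alpha\theta-1})}.\tag{1}$$

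Sufficient conditions for (ii) were found by Vuolle-Apiala [20] and Rivero [16]. In [17], existence comes from a theorem of [16] on processes in weak duality, and continuity at $0$ from time reversal of Kuznetsov measures. Necessity and uniqueness are obtained there from Revuz measures, the theory of purely excessive measures and a separate study of the extensions that leave $0$ by a jump. Independently, Fitzsimmons [8] proved the equivalence, with a moment condition that turned out to be automatic, by time-changing a Kuznetsov measure. The later papers [18] and [1] also use Kuznetsov measures, [14] follows the strategy of [17], and the pathwise construction of [2] requires $\mathbf E(|\xi_1|e^{\theta\xi_1})<\infty$.

The proof given here uses no potential theory. Besides Lamperti's theorem and (E), it needs only textbook facts about Lévy processes: the Lévy–Itô decomposition, the Esscher transform, and reversal at a fixed time.

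The map $\omega\mapsto\omega^{1/\alpha}$ replaces $\alpha$ by $1$, $\xi$ by $\xi/\alpha$ and $\theta$ by $\alpha\theta$. It does not change $T_0$, $I$, $J$ or the index of an excursion measure. *We therefore assume from now on that $\alpha=1$.*

Let $0<\gamma<1$ be such that $\varphi(\gamma)\le1$. Enlarging the probability space, take a Lévy process $\xi^\natural$, independent of $\xi$ and with lifetime $\zeta^\natural$, whose law is the Esscher transform ([19], Section 33) given by
$$\mathbf E\big(G(\xi^\natural_u,u\le s),\,s<\zeta^\natural\big)=\mathbf E\big(e^{\gamma\xi_s}G(\xi_u,u\le s),\,s<\zeta\big)\tag{2}$$
for $s\ge0$ and $G$ positive and measurable. In particular $\mathbf P(s<\zeta^\natural)=\varphi(\gamma)^s$. Put the two processes back to back:
$$Y_s:=\begin{cases}\exp\{\xi_s\},&0\le s<\zeta,\\ \exp\{-\xi^\natural_{(-s)-}\},&-\zeta^\natural\le s<0,\\ 0,&\text{for all other } s\in\mathbb R.\end{cases}$$
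Set
$$A_s:=\int_{-\infty}^sY_u\,du,\qquad J:=A_0,\qquad L:=A_\infty=J+I .$$
If $\varphi(\gamma)=1$, then $\xi^\natural$ has law $\mathbf P^\natural$ and $J$ is the variable appearing in (1). Finally, let $Z$ be the Lamperti transform of the whole path $Y$:
$$Z_{A_s}:=Y_s\quad(-\zeta^\natural<s<\zeta),\qquad Z_t:=0\quad(t\ge L),\qquad Z_0:=Z_{0+}.$$
Lemma 1 below shows that these definitions make sense. Theorem 1 will follow from the next statement.

**Theorem 2.** *Let $0<\gamma<1$. A normalized self-similar excursion measure with index $\gamma$ exists if and only if $\varphi(\gamma)\le1$. It is then unique and given, for $F$ positive and measurable, by*
$$\mathbf n(F)=c\,\mathbf E\left(\frac1L\int_0^\infty F(H_xZ)\,\frac{dx}{x^{1+\gamma}}\right),\qquad \frac1c:=\Gamma(1-\gamma)\,\mathbf E(J^{\gamma-1}).\tag{3}$$
*It satisfies*
$$\mathbf n(F,t<T_0)=c\,t^{-\gamma}\,\mathbf E\big(J^{\gamma-1}F(H_{t/J}Z)\big),\qquad t>0,\tag{4}$$
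*and it leaves $0$ continuously if $\varphi(\gamma)=1$, and by a jump if $\varphi(\gamma)<1$.*

The classification in Theorem 2 is known [17, 18]. Our contribution is to take (3) as the definition of $\mathbf n$ and to derive (4) by a change of variables. Scaling and the behaviour at time $0$ can be read from (3); the Markov property and the entrance law can be read from (4). This computation replaces Kaspi's theory [10] of time changes of Kuznetsov measures.

The other ingredients are borrowed, although we prove what we use. Two-sided processes such as $Y$ go back to Mitro [13], see [7] for the Lévy case, and the idea of time-changing one to produce $\mathbf n$ is that of Fitzsimmons [8]. Lemma 2 expresses their stationarity in the form of the time-change formula of Basrak and Segers [3]. Dividing by the total mass $L$ in order to forget the origin is a device of Palm theory, used in extreme value theory in [6] and [12]. For Brownian motion, (3) is a form of Bismut's description of the Itô measure ([15], Section XII.4). The Pareto factorization of Section 2.1 is due to Haas and Rivero [9], and Rivero [18] used their results to obtain uniqueness and the condition $\varphi(\gamma)\le1$ for self-similar entrance laws.

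## 2. Proofs

We first observe that
$$\varphi(\gamma)=1\quad\Longrightarrow\quad\varphi(p\gamma)<1\ \text{ for }0<p<1.\tag{5}$$
Indeed, $V=e^{\gamma\xi_1}1_{\{1<\zeta\}}$ then has mean $1$, and it is not a.s. equal to $1$ because $\xi$ is killed or drifts to $-\infty$. So $\mathbf E(V^p)<1$ by Jensen's inequality.

Until Section 2.1, we fix $0<\gamma<1$ with $\varphi(\gamma)\le1$.

**Lemma 1.** *Almost surely, $0<J<\infty$, $Z\in\mathbb D^+$ and $T_0(Z)=L$. Also, $Z_0=0$ if $\varphi(\gamma)=1$, and $Z_0>0$ if $\varphi(\gamma)<1$. Finally, $0<\mathbf E(J^{\gamma-1})<\infty$.*

**Proof.** If $\varphi(\gamma)<1$, then $\zeta^\natural<\infty$ and $\xi^\natural$ has a finite left limit at $\zeta^\natural$. Hence $J<\infty$, and $Y_s$ has a strictly positive limit as $s\downarrow-\zeta^\natural$.

If $\varphi(\gamma)=1$, then $\zeta^\natural=\infty$. By (2), $\varphi(\gamma/2)^{-s}\exp\{-\gamma\xi^\natural_s/2\}$ is a positive martingale, so its paths are a.s. bounded. As $\varphi(\gamma/2)<1$, it follows that $Y_s\to0$ exponentially fast as $s\to-\infty$, and again $J<\infty$.

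In both cases $A$ is an increasing homeomorphism from $]-\zeta^\natural,\zeta[$ onto $]0,L[$, and $Z_{J+\cdot}$ is the Lamperti transform of $\xi$, which has law $\mathbb P_1$. This proves the assertions about $Z$.

Now let $t\downarrow0$. Outside an event of probability $O(t)$, the process $\xi^\natural$ is not killed and has no jump of modulus greater than $1$ during $[0,t]$. It then coincides on $[0,t]$ with a linear drift plus a centred martingale $M$ such that $\mathbf E(M_t^2)=O(t)$. By Doob's inequality, with probability $1-O(t)$ we have $t<\zeta^\natural$ and $\sup_{s\le t}\xi^\natural_s\le1$, and therefore $J\ge t/e$. Thus $\mathbf P(J<t)=O(t)$, which gives $\mathbf E(J^{\gamma-1})<\infty$ because $0<1-\gamma<1$. $\square$

For a path $y$ indexed by $\mathbb R$ with $y_s>0$, let $R_sy:=y_{s+\cdot}/y_s$ be the path *re-rooted* at $s$. Since $Y_0=1$, on $\{Y_s>0\}$ we have
$$(R_sY)_{-s}=1/Y_s,\qquad R_{-s}R_sY=Y.\tag{6}$$

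**Lemma 2.** *For $s\in\mathbb R$ and $G$ positive and measurable,*
$$\mathbf E\big(Y_s^\gamma\,G(R_sY),\,Y_s>0\big)=\mathbf E\big(G(Y),\,Y_{-s}>0\big).\tag{7}$$

**Proof.** The case $s=0$ is trivial, so let $s>0$. On $\{s<\zeta\}$, the path $R_sY$ is built in the same way as $Y$, with $\xi$ replaced by $\xi_{s+\cdot}-\xi_s$ and $\xi^\natural$ replaced by
$$\eta_u:=\begin{cases}\xi_s-\xi_{(s-u)-},&0\le u<s,\\ \xi_s+\xi^\natural_{u-s},&s\le u<s+\zeta^\natural.\end{cases}$$
Given $\{s<\zeta\}$, the three pieces $(\eta_u,u\le s)$, $\xi^\natural$ and $\xi_{s+\cdot}-\xi_s$ are independent, and the last has law $\mathbf P$. By reversal at the fixed time $s$ ([4], Lemma II.2), the first has the same conditional law as $(\xi_u,u\le s)$.

The weight $Y_s^\gamma=e^{\gamma\eta_s}$ involves only the first piece. By (2), it turns the distribution of that piece on $\{s<\zeta\}$ into the distribution of $(\xi^\natural_u,u\le s)$ on $\{s<\zeta^\natural\}$. By the Markov property of $\xi^\natural$ at time $s$, the weighted pair $(\xi_{s+\cdot}-\xi_s,\eta)$ is therefore distributed as $(\xi,\xi^\natural)$ on $\{s<\zeta^\natural\}$. This event is a.s. equal to $\{Y_{-s}>0\}$, which proves (7) for $s>0$.

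Now apply this case to the functional $y\mapsto y_{-s}^\gamma\,G(R_{-s}y)1_{\{y_{-s}>0\}}$. By (6), the result is (7) for $-s$, with its two sides exchanged. $\square$

**Proof of Theorem 2: existence.** Define $\mathbf n$ by (3); Lemma 1 gives $0<c<\infty$. The same lemma shows that $\mathbf n$ satisfies (a) and leaves $0$ in the manner stated. Since $H_aH_x=H_{ax}$, we have $H_a\mathbf n=a^\gamma\mathbf n$.

To prove (4), fix $t$ and $F$, regard $J$, $L$ and $Z$ as functionals of $Y$, and put
$$\Phi(Y):=L^{-1}J^{\gamma-1}F(H_{t/J}Z).$$
Re-rooting at $s$ changes $A_u$ into $A_{s+u}/Y_s$. Hence it changes $J$, $L$ and $Z$ into $A_s/Y_s$, $L/Y_s$ and $H_{1/Y_s}Z$, and
$$\Phi(R_sY)=Y_s^{2-\gamma}\,L^{-1}A_s^{\gamma-1}F(H_{t/A_s}Z).$$
The path $H_xZ$ has length $xL$. This exceeds $t$ exactly when $x=t/A_s$ for some $s\in\,]-\zeta^\natural,\zeta[$, and this substitution turns $x^{-1-\gamma}dx$ into $t^{-\gamma}A_s^{\gamma-1}Y_s\,ds$. By Tonelli's theorem,
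$$\begin{aligned}
\mathbf n(F,t<T_0)&=c\,t^{-\gamma}\int_{\mathbb R}\mathbf E\big(Y_s^{\gamma-1}\,\Phi(R_sY),\,Y_s>0\big)\,ds\\
&=c\,t^{-\gamma}\int_{\mathbb R}\mathbf E\big(Y_{-s}\,\Phi(Y)\big)\,ds\\
&=c\,t^{-\gamma}\,\mathbf E\big(L\,\Phi(Y)\big).
\end{aligned}$$
The second equality is Lemma 2 for $G(y)=y_{-s}\Phi(y)$, combined with (6). This is (4).

Taking $F=1$ gives $\mathbf n(t<T_0)=t^{-\gamma}/\Gamma(1-\gamma)$. So $\mathbf n$ is $\sigma$-finite and infinite, and
$$\mathbf n(1-e^{-T_0})=\int_0^\infty e^{-t}\,\mathbf n(t<T_0)\,dt=1.\tag{8}$$

It remains to check (b). In (4), the weight $J^{\gamma-1}$ and the restriction of the path $H_{t/J}Z$ to $[0,t]$ are functions of $\xi^\natural$ alone. At time $t$ this path is at $t/J$, because $Z_J=1$. From then on it is $H_{t/J}(Z_{J+\cdot})$, where $Z_{J+\cdot}$ has law $\mathbb P_1$ and is independent of $\xi^\natural$. So, given $\xi^\natural$, the path after time $t$ has law $\mathbb P_{t/J}$, and (b) follows. $\square$

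### 2.1. Necessity and uniqueness

Let $\mathbf n$ be any normalized self-similar excursion measure with index $\gamma\in\,]0,1[$. Scaling gives
$$\mathbf n(f(X_t),t<T_0)=t^{-\gamma}\,\mathbf n(f(tX_1),1<T_0),\qquad t>0,\tag{9}$$
and the normalization, written as in (8), gives $\mathbf n(1<T_0)=1/\Gamma(1-\gamma)$.

Following [9], let $U>0$ be independent of $\xi$ and distributed as $X_1$ under $\mathbf n(\,\cdot\mid1<T_0)$. Under $\mathbb P_x$, the time $T_0$ has the law of $xI$. Thus (b) and (9) yield
$$\mathbf P(UI>u)=\mathbf n(1+u<T_0\mid1<T_0)=(1+u)^{-\gamma},\qquad u\ge0 .$$
By independence and Euler's beta integral,
$$\mathbf E(U^z)\,\mathbf E(I^z)=\frac{\Gamma(1+z)\,\Gamma(\gamma-z)}{\Gamma(\gamma)},\qquad0\le\operatorname{Re}z<\gamma.\tag{10}$$

Take first $z$ real, $0<z<\gamma$. Then (10) shows that $0<\mathbf E(I^z)<\infty$. On $\{1<\zeta\}$ we have $I\ge e^{\xi_1}\widetilde I$, where $\widetilde I$ is a copy of $I$ independent of $\xi_1$. Hence $\mathbf E(I^z)\ge\varphi(z)\mathbf E(I^z)$, that is, $\varphi(z)\le1$. Letting $z\uparrow\gamma$, we get $\varphi(\gamma)\le1$ from Fatou's lemma.

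Take next $z$ purely imaginary. The right-hand side of (10) never vanishes, so neither does $\mathbf E(I^z)$, and (10) determines the characteristic function of $\log U$. By (9), the entrance law of $\mathbf n$ is then determined by $\gamma$ and $\mathbf P$. For $0<\varepsilon<t$, property (b) at time $\varepsilon$ expresses the distribution of $(X_u,u\ge\varepsilon)$ under the finite measure $\mathbf n(\,\cdot\,,t<T_0)$ in terms of this entrance law. Letting $\varepsilon\downarrow0$ and then $t\downarrow0$, and using right-continuity and (a), we see that $\mathbf n$ is unique. The proof of Theorem 2 is complete. $\square$

### 2.2. Proof of Theorem 1

By (E) and Theorem 2, the recurrent extensions of $(X,\mathbb P)$ are in one-to-one correspondence with the numbers $\gamma\in\,]0,1[$ such that $\varphi(\gamma)\le1$. Those that leave $0$ continuously correspond to the solutions of $\varphi(\gamma)=1$. This proves that (i) and (ii) are equivalent.

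By (5), there is at most one solution $\theta$, so the extension in (ii) is unique. Finally, take $\gamma=\theta$ and $F=f(X_t)$ in (4). Since $H_{t/J}Z$ is at $t/J$ at time $t$, we obtain (1). $\square$

## References

[1] Baguley, S., Döring, L. and Shi, Q. (2024). The structure of entrance and exit at infinity for time-changed Lévy processes. arXiv:2410.07664.

[2] Barczy, M. and Bertoin, J. (2011). Functional limit theorems for Lévy processes satisfying Cramér's condition. *Electron. J. Probab.* **16** 2020–2038.

[3] Basrak, B. and Segers, J. (2009). Regularly varying multivariate time series. *Stochastic Process. Appl.* **119** 1055–1080.

[4] Bertoin, J. (1996). *Lévy Processes*. Cambridge Univ. Press.

[5] Blumenthal, R.M. (1983). On construction of Markov processes. *Z. Wahrsch. Verw. Gebiete* **63** 433–444.

[6] Dieker, A.B. and Yakir, B. (2014). On asymptotic constants in the theory of extremes for Gaussian processes. *Bernoulli* **20** 1600–1619.

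[7] Engelke, S. and Kabluchko, Z. (2015). Max-stable processes and stationary systems of Lévy particles. *Stochastic Process. Appl.* **125** 4272–4299.

[8] Fitzsimmons, P.J. (2006). On the existence of recurrent extensions of self-similar Markov processes. *Electron. Comm. Probab.* **11** 230–241.

[9] Haas, B. and Rivero, V. (2012). Quasi-stationary distributions and Yaglom limits of self-similar Markov processes. *Stochastic Process. Appl.* **122** 4054–4095.

[10] Kaspi, H. (1988). Random time changes for processes with random birth and death. *Ann. Probab.* **16** 586–599.

[11] Lamperti, J. (1972). Semi-stable Markov processes. I. *Z. Wahrsch. Verw. Gebiete* **22** 205–225.

[12] Last, G. Tail processes and tail measures: An approach via Palm calculus. arXiv:2112.15380.

[13] Mitro, J.B. (1979). Dual Markov processes: construction of a useful auxiliary process. *Z. Wahrsch. Verw. Gebiete* **47** 139–156.

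[14] Pantí, H., Pardo, J.C. and Rivero, V. (2018). Recurrent extensions of real-valued self-similar Markov processes. arXiv:1808.00129.

[15] Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer.

[16] Rivero, V. (2005). Recurrent extensions of self-similar Markov processes and Cramér's condition. *Bernoulli* **11** 471–509.

[17] Rivero, V. (2007). Recurrent extensions of self-similar Markov processes and Cramér's condition II. *Bernoulli* **13** 1053–1070.

[18] Rivero, V. (2015). Entrance laws for positive self-similar Markov processes. arXiv:1507.05229.

[19] Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions*. Cambridge Univ. Press.

[20] Vuolle-Apiala, J. (1994). Itô excursion theory for self-similar Markov processes. *Ann. Probab.* **22** 546–565.
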